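\documentclass[11pt,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ovl}{\overline}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

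\begin{document}

\pagestyle{plain}

\title{A unary entire function that defines the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembner recently answered a question of Koiran by finding a unary entire function whose expansion of the complex field is not quasiminimal. We show that the failure can be total. There is a unary entire function, with computable rational Taylor coefficients, that defines $\bbR$ and $\bbZ$ over the complex field. For every $k \geq 1$, the sets it defines using $k+1$ blocks of quantifiers, the first existential, are exactly the $\bSigma^1_k$ sets. No family of entire functions, in any number of variables, defines more with the same number of blocks.
\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$, write $\bbC_f = (\bbC; 0,1,+,\times,f)$. A structure on $\bbC$ is \emph{quasiminimal} if each subset of $\bbC$ that it defines with parameters is countable or cocountable. The notion is best known from the following open problem.

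\begin{conjecture}[Zilber \cite{Zil97}]\label{conj:Zilber}
The structure $\bbC_{\exp}$ is quasiminimal.
\end{conjecture}

The conjecture would rule out a definition of $\bbR$ in $\bbC_{\exp}$. Since $\bbC_{\exp}$ defines $\bbZ$, such a definition would bring with it every projective set. See \cite{Kir23, Wil24} for the history, and for Koiran's question of whether $\bbC$ stays quasiminimal when all unary entire functions are added at once.

In two variables the worst case does occur, because of Fatou--Bieberbach domains. Frank \cite{Fra26}, who traces this obstruction to Zilber, gives an explicit bivariate entire function that defines a bounded open set, and uses it to define $\bbR$. In one variable, Dmitrieva \cite{Dmi25} found transcendental entire functions $f$ with $\bbC_f$ quasiminimal, and Dembner \cite{Dem26} settled Koiran's question by constructing an $f$ for which it is not. His function defines a set that contains a disk and misses a Cantor set. This leaves open whether unary entire functions can define $\bbR$. We show that a single one can, and we determine what it defines with two or more blocks of quantifiers.

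An \emph{$\exists_k$ formula} consists of $k$ alternating blocks of quantifiers, the first existential, followed by a quantifier-free formula. We use the usual notation for the projective hierarchy \cite[\S 37]{Kec95}: the $\bSigma^1_1$ sets are the continuous images of Polish spaces, and the $\bSigma^1_{k+1}$ sets are the projections of complements of $\bSigma^1_k$ sets.

\begin{theorem}\label{thm:Main}
There is a unary entire function $f$, whose Taylor coefficients at $0$ form a computable sequence of rational numbers, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sets $\bbR$ and $\bbZ$, and the graph of complex conjugation, are defined in $\bbC_f$ by $\exists_2$ formulas without parameters.
\item For all $k, n \geq 1$, a subset of $\bbC^n$ is defined in $\bbC_f$ by an $\exists_{k+1}$ formula with parameters if and only if it is $\bSigma^1_k$.
\end{enumerate}
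\end{theorem}

Part (ii) is the best possible statement for every $k$, and a single existential block can never define $\bbR$.

\begin{proposition}\label{prop:UpperBound}
Expand the complex field by any family of entire functions, in any numbers of variables. For $k \geq 1$, every $\exists_{k+1}$-definable set is $\bSigma^1_k$. An $\exists_1$-definable subset of $\bbC$ is countable or has an interior point.
\end{proposition}

\begin{proof}
A quantifier-free set is a finite union of differences of complex analytic varieties, so it is a countable union of connected complex manifolds. Its projections are therefore $\sigma$-compact, and their complements are Borel. The first claim follows by induction on $k$. For the second, a coordinate function on a connected complex manifold is either constant or open.
\end{proof}

\begin{corollary}\label{cor:Koiran}
The structure $\bbC_f$ of Theorem~\ref{thm:Main} defines, with parameters, every entire function in any number of variables. It has the same definable sets as the expansion of $\bbC$ by all unary entire functions, namely the projective sets. The unary entire functions with these properties are dense for locally uniform convergence.
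\end{corollary}

\begin{proof}
Graphs of entire functions are closed, so the first two claims follow from Theorem~\ref{thm:Main}(ii) and Proposition~\ref{prop:UpperBound}. For the last, replace $f$ by $p + \varepsilon f$, with $p$ a polynomial and $\varepsilon \neq 0$.
\end{proof}

It is enough to construct finitely many functions. The reduction is Dembner's \cite[Proposition~1.3]{Dem26}, and we repeat it in order to keep track of quantifiers and coefficients.

\begin{proposition}\label{prop:Encoding}
Let $f_1, \ldots, f_m$ be unary entire functions with computable rational Taylor coefficients. There is a function $f$ of the same kind such that the graph of each $f_l$ is $\exists_1$-definable in $\bbC_f$ without parameters.
\end{proposition}

\begin{proof}
For $m = 2$, interleave the coefficients by setting $f(z) = f_1(z^2) + z f_2(z^2)$. If $z^2 = x \neq 0$, then
\[ f_1(x) = \frac{f(z) + f(-z)}{2}, \qquad f_2(x) = \frac{f(z) - f(-z)}{2z}, \]
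and the two values at $x = 0$ are rational. This gives existential definitions. Substituting a function with an existential graph into an existential formula gives an existential formula, so the general case follows by induction.
\end{proof}

Here is the plan. Put $\vec e = (1,0)$, and for entire curves $A, B \colon \bbC \to \bbC^2$ let
\[ X(A,B) = \{ z \in \bbC : A(s) = B(t) + z \vec e \ \text{ for some } s, t \in \bbC \}. \]
Dembner makes this set miss a Cantor set by enlarging, step by step, the disks on which finitely many translates of $B$ avoid $A$. Each step protects only a tiny neighborhood of the finite set in play, and there is no control on how tiny. So one cannot expect the method to produce an interval.

However, the method puts no limit on the \emph{number} of points used at the next step. We therefore build two pairs of curves, which take turns. Each pair produces a Cantor set of real numbers whose digits are free during its own turns and zero during the other's. The two sets $K_0$ and $K_1$ are as sparse as the approximation requires, and yet
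\[ K_0 + K_1 = [0,1]. \]
We also insert intersections for every translate outside these sets, so that $K_0$ and $K_1$ are \emph{exactly} the complements of the two sets $X(A,B)$. This gives part (i). For part (ii), we show that the digits of a point of $K_j$ can be read by an existential formula, and we use them to store the verification that a point lies in a given closed set.

Two natural questions are not settled here. We do not know whether $f$ can have finite order, as $\exp$ does, or whether some unary entire function defines $\bbR$ by a purely universal formula.

\subsection*{Attribution} The sets $X(A,B)$, the use of Kusakabe's theorem, and the alternating extension of $A$ and $B$ all come from \cite{Dem26}. Splitting digits into long alternating blocks is Erd\H{o}s's device for writing a real number as a sum of two Liouville numbers \cite{Erd62}. For an entire function $F$ of two variables, the problem of prescribing the set of $z$ for which $F(z,\cdot)$ has no zero was solved by Alexander \cite{Ale75}; see also \cite{Ere06}. We do not use that result.

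\section{Polynomial convexity and prescribed intersections}

Let $D_r$ be the open disk of radius $r$ about $0$, and let $\norm{\cdot}_r$ be the supremum norm on $\ovl D_r$. The \emph{polynomial hull} $\widehat L$ of a compact set $L \subset \bbC^2$ consists of the points $x$ with $|P(x)| \leq \max_L |P|$ for every polynomial $P$. If $\widehat L = L$, then $L$ is \emph{polynomially convex}. We need the following form of Kusakabe's theorem.

\begin{theorem}[Kusakabe, Forstneri\v{c}]\label{thm:Oka}
Let $L \subset \bbC^2$ be compact and polynomially convex. Let $H \subset \bbC$ be a finite union of pairwise disjoint closed disks with $0 \in H$, and let $h$ be a holomorphic map from a neighborhood of $H$ to $\bbC^2 \setminus L$. For all $\varepsilon > 0$ and $m \in \bbN$, there is an entire map $g \colon \bbC \to \bbC^2 \setminus L$ such that $|g - h| < \varepsilon$ on $H$ and $g - h$ vanishes to order at least $m$ at $0$.
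\end{theorem}

\begin{proof}
By \cite[Corollary~1.3]{Kus24}, $\bbC^2 \setminus L$ is an Oka manifold. Hence any continuous map $\bbC \to \bbC^2 \setminus L$ that is holomorphic near the Runge compact set $H$ can be approximated on $H$ by entire maps with the same finite jet at $0$ \cite[Theorem~5.4.4 and \S 5.15]{For17}. It remains to extend $h$ continuously from a neighborhood of $H$ to $\bbC$. This is possible because the disks are contractible and $\bbC^2 \setminus L$ is connected: by the maximum principle, a bounded component would lie in $\widehat L$.
\end{proof}

\begin{definition}
A polynomial map $P = (P_1, P_2) \colon \bbC \to \bbC^2$ is \emph{admissible} if its coefficients lie in $\bbQ(i)$ and $\deg P_2 = \deg P_1 + 1 \geq 2$.
\end{definition}

The image of an admissible map $P$ is an irreducible algebraic curve. The map is birational onto this curve, since the degree of $\bbC(s)$ over $\bbC(P_1,P_2)$ divides two consecutive integers. The curves $P(\bbC) + z \vec e$, for $z \in \bbC$, are pairwise distinct, since $P(\bbC)$ meets a horizontal line in a finite nonempty set.

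Suppose that the Taylor coefficients of an entire curve $g$ in degrees less than $m$ lie in $\bbQ(i)$. Then $g$ is a locally uniform limit of admissible maps with these same initial coefficients. To see this, truncate the series, perturb the coefficients of degree at least $m$ into $\bbQ(i)$, and add a small rational multiple of $(s^n, s^{n+1})$ with $n$ large.

The next lemma is a special case of \cite[Lemma~2.4]{Dem26}. We include a direct proof.

\begin{lemma}\label{lem:Convex}
If $P$ is admissible, $E \subset \bbC$ is finite and nonempty, and $r > 0$, then $L = P(\ovl D_r) + E \vec e$ is polynomially convex.
\end{lemma}

\begin{proof}
The set $\Gamma = P(\bbC) + E \vec e$ is an algebraic curve, so $\widehat L \subset \Gamma$. The map $\nu(s,a) = P(s) + a \vec e$ from $\bbC \times E$ to $\Gamma$ is finite and birational. Hence there is a regular function $c$ on $\bbC \times E$ with finitely many zeros such that $c \phi$ is the pullback of a polynomial on $\bbC^2$ for every regular function $\phi$ on $\bbC \times E$. (Take a common denominator for a finite set of module generators.)

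Let $x = \nu(s_0,a_0) \notin L$, so that $|s_0| > r$, and suppose that $c(s_0,a_0) \neq 0$. Taking $\phi = s^N$ with $N$ large gives a polynomial that is larger in modulus at $x$ than anywhere on $L$. Thus $\widehat L \setminus L$ is finite. The function equal to $0$ near $L$ and to $1$ near $\widehat L \setminus L$ is then holomorphic near $\widehat L$. By the Oka--Weil theorem it is a uniform limit of polynomials on $\widehat L$, which forces $\widehat L = L$.
\end{proof}

We will track two kinds of information about a pair of curves. For a nonempty compact set $F \subset \bbC$, put
\[ \gap_r(A,B;F) = \min \{ |A(s) - B(t) - z \vec e| : s, t \in \ovl D_r,\ z \in F \}. \]
This depends continuously on $(A,B)$ in the norm $\norm{\cdot}_r$. A \emph{transverse solution} for $z$ is a pair $(s,t)$ with $A(s) = B(t) + z \vec e$ at which $A'(s)$ and $B'(t)$ are linearly independent. Let $T_r(A,B)$ be the set of $z$ that have a transverse solution in $D_r \times D_r$.

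\begin{lemma}\label{lem:Stable}
Let $A \colon U \to \bbC^2$ and $B \colon V \to \bbC^2$ be holomorphic on open subsets of $\bbC$. Suppose that every point of a compact set $C \subset \bbC$ has a transverse solution in $U \times V$. Then the same is true for all pairs of holomorphic maps that are uniformly close enough to $A$ on $U$ and to $B$ on $V$.
\end{lemma}

\begin{proof}
At a transverse solution for $z_0$, the map $(s,t) \mapsto A(s) - B(t)$ has invertible derivative. By the Cauchy estimates and the inverse function theorem, there is $\eta > 0$ such that every $\eta$-close pair has a transverse solution for each $z$ with $|z - z_0| < \eta$. Finitely many such disks cover $C$.
\end{proof}

The inductive step of the construction is the following strengthening of Dembner's extension lemma. It preserves disjointness for a finite set of translates, while forcing intersections for any compact set of other translates.

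\begin{lemma}\label{lem:Extension}
Let $A, B$ be admissible and let $r > 0$. Let $E \subset \bbC$ be finite and nonempty with $\gap_r(A,B;E) > 0$, and let $C \subset \bbC \setminus E$ be compact. For all $\varepsilon > 0$ and $m \in \bbN$, there are an integer $R > r$ and admissible maps $A^*, B^*$ such that
\[ \norm{A^* - A}_r < \varepsilon, \qquad \norm{B^* - B}_r < \varepsilon, \qquad \gap_R(A^*,B^*;E) > 0, \qquad C \subset T_R(A^*,B^*), \]
and such that $A^*, B^*$ have the same coefficients as $A, B$ in degrees less than $m$.
\end{lemma}

\begin{proof}
Put $L = B(\ovl D_r) + E \vec e$. For $z \in C$, the irreducible curve $B(\bbC) + z \vec e$ is not a component of $B(\bbC) + E \vec e$, so it meets $L$ in finitely many points. We can therefore choose $t_z \in D_r$ with
\[ B_2'(t_z) \neq 0, \qquad p_z := B(t_z) + z \vec e \notin L, \]
and then $\rho_z \in (0,1)$ such that the horizontal disk $p_z + \ovl D_{\rho_z} \vec e$ misses $L$. By compactness, there are $z_1, \ldots, z_N \in C$ such that the open disks $z_l + D_{\rho_{z_l}}$ cover $C$.

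Let $c_l = r + 3l$ and $\Delta_l = c_l + \ovl D_{\rho_{z_l}}$. The disks $\ovl D_r, \Delta_1, \ldots, \Delta_N$ are pairwise disjoint. Call their union $H$, and fix an integer $R$ with $H \subset D_R$. Define
\[ h(s) = A(s) \ \text{ near } \ovl D_r, \qquad h(s) = p_{z_l} + (s - c_l) \vec e \ \text{ near } \Delta_l. \]
Then $h(H)$ misses $L$. If $z \in z_l + D_{\rho_{z_l}}$, then $(c_l + z - z_l,\, t_{z_l})$ is a solution for $z$ of the pair $(h,B)$. It is transverse because $h' = \vec e$ on $\Delta_l$ and $B_2'(t_{z_l}) \neq 0$. By Lemma~\ref{lem:Stable}, there is $\eta \in (0,\varepsilon)$ such that $C \subset T_R(A^*,B^*)$ for all entire curves with $|A^* - h| < \eta$ on $H$ and $\norm{B^* - B}_r < \eta$.

By Lemma~\ref{lem:Convex} and Theorem~\ref{thm:Oka}, there is an entire curve $g$ that avoids $L$, is within $\eta/2$ of $h$ on $H$, and has the same coefficients as $A$ in degrees less than $m$. The compact sets $g(\ovl D_R)$ and $L$ are disjoint. So a close enough admissible approximation $A^*$ of $g$, with the same initial coefficients, satisfies
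\[ |A^* - h| < \eta \ \text{ on } H, \qquad A^*(\ovl D_R) \cap L = \varnothing. \]
The second condition says that $B(\ovl D_r)$ misses $L^* = A^*(\ovl D_R) - E \vec e$, which is also polynomially convex. Repeat the argument with $B$, $\ovl D_r$ and $L^*$ in place of $h$, $H$ and $L$. We obtain an admissible $B^*$ with the required initial coefficients, such that $\norm{B^* - B}_r < \eta$ and $B^*(\ovl D_R) \cap L^* = \varnothing$. The last condition is $\gap_R(A^*,B^*;E) > 0$.
\end{proof}

\section{Two Cantor sets}\label{sec:Cantor}

Given integers $b_0, b_1, \ldots \geq 2$, put
\[ q_0 = 1, \qquad q_{k+1} = b_k q_k, \qquad F_k = \{0, \ldots, b_k - 1\}, \qquad W = \prod_{k \geq 0} F_k. \]
The space $W$ is compact in the product topology. Congruences between indices will always be modulo $2$. For $j \in \{0,1\}$, define
\[ x_j(w) = \sum_{k \equiv j} \frac{w_k}{q_{k+1}}, \qquad K_j = x_j(W). \]
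The maps $x_j$ are continuous, so the sets $K_j$ are compact. We will use the telescoping identity
\begin{equation}\label{eq:Tail}
\sum_{l \geq k} \frac{b_l - 1}{q_{l+1}} = \frac{1}{q_k}.
\end{equation}
The numbers in $[0,1]$ are exactly the sums $\sum_k w_k / q_{k+1}$ with $w \in W$. Separating even and odd terms gives
\begin{equation}\label{eq:Sum}
K_0 + K_1 = [0,1],
\end{equation}
however quickly the $b_k$ grow.

\begin{proposition}\label{prop:Curves}
There are a computable sequence of integers $b_k \geq \max(2, q_k^k)$ and entire curves $A^0, B^0, A^1, B^1$, with computable Taylor coefficients in $\bbQ(i)$, such that
\[ X(A^j,B^j) = \bbC \setminus K_j \qquad (j = 0,1). \]
\end{proposition}

\begin{proof}
For $k \geq 0$, let
\begin{gather*}
E_k = \Bigl\{ \sum_{l \leq k,\ l \equiv k} \frac{w_l}{q_{l+1}} : w_l \in F_l \Bigr\}, \qquad J_k = E_k + [0, 1/q_{k+2}], \\
C_k = \Bigl\{ z \in \ovl D_{k+1} : \dist(z,E_k) \geq \frac{1}{k+1} \Bigr\}.
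\end{gather*}
Set $J_{-2} = J_{-1} = [0,1]$. The sets $E_k$ and $C_k$ depend only on $b_0, \ldots, b_k$, while $J_k$ also depends on $b_{k+1}$. By \eqref{eq:Tail},
\begin{equation}\label{eq:Nest}
E_k \subset J_{k-2}, \qquad E_k \subset K_j \subset J_k \quad \text{for } k \equiv j.
\end{equation}

Start with $b_0 = 2$, and for $k = -2, -1$ take
\[ A_k(s) = (s, s^2 + 3), \qquad B_k(t) = (t, t^2), \qquad r_k = 1. \]
Comparing second coordinates shows that $\gap_{r_k}(A_k,B_k;J_k) > 0$ for these two indices. At stage $k \geq 0$ we choose admissible maps $A_k, B_k$, integers $r_k > r_{k-2}$ and $b_{k+1} \geq q_{k+1}^{k+1}$, and a rational number $\delta_k > 0$, subject to two requirements.
\begin{enumerate}[label=(\alph*)]
\item The maps $A_k, B_k$ are at distance less than $2^{-k}$ from $A_{k-2}, B_{k-2}$ in the norm $\norm{\cdot}_{r_{k-2}}$, and have the same coefficients in degrees less than $k$.
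\item For every $l \equiv k$ with $0 \leq l \leq k$,
\[ \gap_{r_l}(A_k,B_k;J_l) > \delta_l, \qquad C_l \subset T_{r_l}(A_k,B_k). \]
\end{enumerate}

We claim that any earlier choices meeting the requirements can be continued. At the start of stage $k$, the numbers $b_0, \ldots, b_k$ are known, and hence so are $E_k$ and $C_k$. Since $E_k \subset J_{k-2}$, we have $\gap_{r_{k-2}}(A_{k-2},B_{k-2};E_k) > 0$. The conditions in (b) with $l < k$ hold for $(A_{k-2},B_{k-2})$. By continuity of the gap and Lemma~\ref{lem:Stable}, there is $\varepsilon \in (0, 2^{-k})$ such that they hold for every pair within $\varepsilon$ of this one on $\ovl D_{r_{k-2}}$. Apply Lemma~\ref{lem:Extension} with this $\varepsilon$ and with $r = r_{k-2}$, $E = E_k$, $C = C_k$, $m = k$. We obtain $r_k$, $A_k$ and $B_k$ satisfying (a), with
\[ C_k \subset T_{r_k}(A_k,B_k), \qquad \gamma := \gap_{r_k}(A_k,B_k;E_k) > 0. \]
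Only now do we choose $b_{k+1} \geq q_{k+1}^{k+1}$, so large that $1/q_{k+2} < \gamma/2$. For any rational $\delta_k \in (0, \gamma/2)$, the conditions in (b) then hold for $l = k$ too. This proves the claim.

A candidate for stage $k$ is a finite list of rational numbers. Given the candidate and the earlier choices, (a) and (b) are first-order sentences about the real field with rational parameters, so they can be decided by Tarski's algorithm. We always take the first successful candidate in a fixed effective enumeration. This makes the whole sequence of choices computable.

By (a), the limits
\[ A^j = \lim_{k \equiv j} A_k, \qquad B^j = \lim_{k \equiv j} B_k \]
exist locally uniformly on $\bbC$. Their coefficients in degree $n$ equal those of $A_k$ and $B_k$ for any $k > n$ with $k \equiv j$, so they are computable elements of $\bbQ(i)$.

Letting $k \to \infty$ in (b) gives $\gap_{r_l}(A^j,B^j;J_l) \geq \delta_l > 0$ for all $l \geq 0$ with $l \equiv j$. Since $K_j \subset J_l$ and $r_l \to \infty$, no point of $K_j$ lies in $X(A^j,B^j)$.

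Conversely, let $z \notin K_j$. Since $K_j$ is compact and contains $E_l$ for every $l \equiv j$, we have $z \in C_l$ for some $l \equiv j$. By (b), for each $k \geq l$ with $k \equiv j$ there are $s_k, t_k \in D_{r_l}$ with $A_k(s_k) = B_k(t_k) + z \vec e$. A limit point of the bounded sequence $(s_k,t_k)$ shows that $z \in X(A^j,B^j)$.
\end{proof}

\section{Completing the proof}

Fix the data of Proposition~\ref{prop:Curves}. Write each of the eight coordinate functions of the curves as $g + ih$, where $g$ and $h$ are entire with rational Taylor coefficients. Let $f$ be the function obtained by applying Proposition~\ref{prop:Encoding} to these sixteen functions and $\exp$. Call a set \emph{existential} if it is $\exists_1$-definable in $\bbC_f$, and \emph{universal} if its complement is existential. The $\exists_2$-definable sets include both kinds, and are closed under finite intersections and projections.

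\begin{lemma}\label{lem:Basic}
Without parameters, the sets $K_0$ and $K_1$ are universal, while $\bbZ$ and all computably enumerable subsets of $\bbN^m$ are existential.
\end{lemma}

\begin{proof}
The definition of $X(A^j,B^j)$ is existential, with $i$ as its only parameter. Replacing $i$ by $-i$ conjugates the Taylor coefficients of both curves, so it replaces $\bbC \setminus K_j$ by its complex conjugate. This is the same set, because $K_j \subset \bbR$. We may therefore replace $i$ by an existentially quantified square root of $-1$.

For the integers we use Laczkovich's definition (see \cite{KMO12}):
\begin{align*}
x \in \bbQ &\iff \exists u\, \exists v\ (e^u = e^v = 1 \wedge v \neq 0 \wedge xv = u), \\
x \in \bbZ &\iff x \in \bbQ \wedge \exists y\ (e^y = 2 \wedge e^{xy} \in \bbQ).
\end{align*}
The second line holds because, for rational $x$, the number $|e^{xy}| = 2^x$ is rational only when $x \in \bbZ$. Then $\bbN$ is existential by the four-square theorem. Finally, the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93} says that every computably enumerable subset of $\bbN^m$ is a projection of the set of solutions in $\bbN$ of a polynomial equation over $\bbZ$.
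\end{proof}

By \eqref{eq:Sum}, we have
\[ \bbR = \bbZ + K_0 + K_1, \]
which is an $\exists_2$ definition without parameters. The graph of conjugation consists of the pairs $(x + \iota y, x - \iota y)$ with $x, y \in \bbR$ and $\iota^2 = -1$. This proves Theorem~\ref{thm:Main}(i). Parameters are allowed from now on.

For real $x$, define the digits $d_k(x) \in F_k$ by
\begin{equation}\label{eq:Digit}
\lfloor q_{k+1} x \rfloor = b_k \lfloor q_k x \rfloor + d_k(x).
\end{equation}
Each tail of the series $x_j(w)$ is strictly smaller than the corresponding sum in \eqref{eq:Tail}, since half of its digits vanish. It follows that $K_j \subset [0,1)$, and that $d_k(x_j(w))$ equals $w_k$ for $k \equiv j$ and $0$ otherwise. In particular, $w \mapsto (x_0(w), x_1(w))$ is a homeomorphism from $W$ onto $K_0 \times K_1$. We use it to regard $W$ as a universal subset of $\bbC^2$.

\begin{lemma}\label{lem:Digits}
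There is an existential formula which, for $w \in W$ and $k, a \in \bbN$, holds if and only if $w_k = a$. Consequently, every subset of $\bbN^m$ is existential.
\end{lemma}

\begin{proof}
Let $k \equiv j$ and $x = x_j(w)$. Let $u$ be an integer with $|u| \leq b_k$, and put $y = x + u/q_{k+1}$. We claim that
\[ y \in K_j \iff 0 \leq w_k + u < b_k. \]
If the inequalities hold, then $y$ is obtained from $x$ by changing one free digit. If they fail, then $-b_k \leq w_k + u < 0$ or $b_k \leq w_k + u < 2b_k$, and \eqref{eq:Digit} gives $\lfloor q_k y \rfloor = \lfloor q_k x \rfloor \pm 1$. For $k = 0$ this puts $y$ outside $[0,1)$. For $k \geq 1$ it makes $d_{k-1}(y)$ nonzero, since $d_{k-1}(x) = 0$ and $b_{k-1} \geq 2$. In both cases $y \notin K_j$, which proves the claim.

For $a \in F_k$, apply the claim with $u = b_k - a$ and with $u = -a-1$. We find
\[ w_k = a \iff x + \frac{b_k - a}{q_{k+1}} \notin K_j \ \text{ and } \ x - \frac{a+1}{q_{k+1}} \notin K_j. \]
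The sequences $(b_k)$ and $(q_k)$ are computable. So by Lemma~\ref{lem:Basic}, the right side is existential in $(w,k,a)$, as are the side conditions $a < b_k$ and $k \equiv j$. Taking the disjunction over $j = 0,1$ gives the required formula.

For the last assertion, let $S \subset \bbN^m$ and fix a computable bijection $\beta \colon \bbN^m \to \bbN$. Let $c \in W$ be the indicator sequence of $\beta(S)$. Then $S = \{ \mathbf{a} \in \bbN^m : c_{\beta(\mathbf{a})} = 1 \}$ is existential with parameter $c$.
\end{proof}

An existential formula can read only boundedly many digits in this way, whereas membership in a closed set is tested on arbitrarily long initial segments. We get around this with a witness that stores each initial segment in one digit.

\begin{lemma}\label{lem:Closed}
For $m \geq 1$, every closed set $G \subset W^m$ is $\exists_2$-definable.
\end{lemma}

\begin{proof}
For $\bw \in W^m$, let $\bw_k \in F_k^m$ be the tuple of $k$th digits, and put $\bw|k = (\bw_0, \ldots, \bw_{k-1})$. The number of possible values of $\bw|k$ is
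\[ q_k^m \leq q_{k+m}^{k+m} \leq b_{k+m}, \]
so we can choose an injection $\sigma_k$ from the set of these values to $F_{k+m}$. Let
\[ S = \bigl\{ \bigl(k,\ \sigma_k(\bu|k),\ \bu_k,\ \sigma_{k+1}(\bu|(k+1))\bigr) : k \in \bbN,\ \bu \in G \bigr\} \subset \bbN^{m+3}. \]
We claim that $\bw \in G$ if and only if there is $v \in W$ with
\begin{equation}\label{eq:Witness}
(k, v_{k+m}, \bw_k, v_{k+m+1}) \in S \qquad \text{for all } k \in \bbN.
\end{equation}
If $\bw \in G$, take $v_{k+m} = \sigma_k(\bw|k)$ for all $k$. Conversely, assume \eqref{eq:Witness}, and let $\bu^k \in G$ witness its $k$th instance. For $k \geq 1$ we have
\[ \sigma_k(\bu^k|k) = v_{k+m} = \sigma_k(\bu^{k-1}|k), \]
so $\bu^k|k = \bu^{k-1}|k$. Also $\bu^k_k = \bw_k$ for every $k$. By induction, $\bu^k|(k+1) = \bw|(k+1)$. Thus $\bu^k \to \bw$, and $\bw \in G$ because $G$ is closed.

For $(\bw,v) \in W^{m+1}$, condition \eqref{eq:Witness} fails exactly when there is a tuple $(k,a,\mathbf{a},a')$ in $\bbN^{m+3} \setminus S$ with $v_{k+m} = a$, $\bw_k = \mathbf{a}$ and $v_{k+m+1} = a'$. By Lemma~\ref{lem:Digits}, this is an existential condition. So the pairs in $W^{m+1}$ satisfying \eqref{eq:Witness} form a universal set, and $G$ is its projection.
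\end{proof}

\begin{lemma}\label{lem:Suslin}
For $m \geq 1$, every $\bSigma^1_1$ set $Z \subset W^m$ is $\exists_2$-definable.
\end{lemma}

\begin{proof}
Let $W^* \subset W$ be the set of sequences with infinitely many nonzero terms. A point $w \in W$ lies outside $W^*$ exactly when $x_0(w)$ and $x_1(w)$ both belong to the existential set $\{ a/q_k : a, k \in \bbN \}$. Hence $W^*$ is universal.

Recording the number of zeros that immediately precede each nonzero term gives a continuous surjection $W^* \to \bbN^{\bbN}$. We may assume that $Z$ is nonempty, so that it is a continuous image of $\bbN^{\bbN}$ \cite[Theorem~7.9]{Kec95}. Therefore $Z = \psi(W^*)$ for a continuous map $\psi \colon W^* \to W^m$. Let $G$ be the closure of the graph of $\psi$ in $W \times W^m$. By continuity, the graph equals $G \cap (W^* \times W^m)$, which is $\exists_2$-definable by Lemma~\ref{lem:Closed}. So is its projection $Z$.
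\end{proof}

It remains to pass from $W$ to $\bbC$. By \eqref{eq:Sum}, the map $\pi = x_0 + x_1$ sends $W$ onto $[0,1]$. Every point of $\bbC^n$ therefore has the form
\[ \left( \frac{\pi(w^{4l-3}) - \pi(w^{4l-2}) + i\,\pi(w^{4l-1}) - i\,\pi(w^{4l})}{\pi(w^0)} \right)_{1 \leq l \leq n} \]
with $w^0, \ldots, w^{4n} \in W$ and $\pi(w^0) \neq 0$. This expression is a continuous surjection from an open subset of $W^{4n+1}$ onto $\bbC^n$, and it is a rational function of the coordinates. If $Z \subset \bbC^n$ is $\bSigma^1_1$, then so is its preimage in $W^{4n+1}$. The preimage is $\exists_2$-definable by Lemma~\ref{lem:Suslin}, and hence so is its image $Z$.

For $k \geq 1$, a $\bSigma^1_{k+1}$ subset of $\bbC^n$ is the projection of the complement of a $\bSigma^1_k$ subset of $\bbC^{n+1}$ \cite[\S 37.A]{Kec95}. By induction, every $\bSigma^1_k$ set is $\exists_{k+1}$-definable. The converse is Proposition~\ref{prop:UpperBound}, and Theorem~\ref{thm:Main} follows. \qed

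\end{document}
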